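# Maximum Likelihood for the Gaussian Kernel from Exact Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian process with the Gaussian covariance kernel, observed without noise and fitted by maximum likelihood, is a standard model for computer experiments. However, its fixed-domain likelihood theory has been confined to regular lattices. This article proves that the unrestricted joint maximum likelihood estimator of the variance and the length-scale is strongly consistent, asymptotically normal and efficient for *every* sequence of designs in a bounded subset of $\mathbb R^d$. We obtain the same conclusions for anisotropic kernels on random and space-filling designs. For random designs, and for all designs on the line, the limit law is explicit and the two rates are $n^{-1/2}$ and $n^{-1/2-1/d}$. The proofs write each candidate covariance as a *scaled kernel* of the true one and show that a wrong parameter produces a scaling which is far from constant.

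## 1. Introduction

Let $T\subset\mathbb R^d$ be bounded and, for a positive-definite matrix $\Theta$, define the *Gaussian kernel*
$$K_\Theta(t,t')=\exp\big(-\tfrac12(t-t')^{\mathsf T}\Theta(t-t')\big).$$
The kernel is *isotropic*, with length-scale $\theta^{-1/2}$, if $\Theta=\theta I$. Suppose that $(X(t))_{t\in T}\sim\mathcal{GP}(0,\sigma_0^2K_{\Theta_0})$ is observed without noise at $n$ points and that $(\sigma_0^2,\Theta_0)$ is estimated by maximum likelihood. This has been common practice since the work of Sacks et al. [18].

The parameters are identifiable from one sample path [17], and Loh and Lam [12] analysed a sieve estimator on regular lattices, where the likelihood has a closed form. For scattered points no such formula is available, and the covariance matrix is extremely ill-conditioned. To our knowledge, the following questions have remained open:

- Is maximum likelihood consistent for scattered points, and what has to be assumed about their geometry?
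- What are the rate of convergence and the limiting distribution?

### 1.1. Contributions

First, we show that in the isotropic case nothing has to be assumed. The points may cluster arbitrarily fast or lie on a curve, and the parameters need not be restricted to a compact set.

**Main Result I (Theorem 4.3).** *For each $n$, let $X\sim\mathcal{GP}(0,\sigma_0^2K_{\theta_0I})$ be observed at any $n$ distinct points of $T$. Almost surely, the likelihood has a maximiser $(\hat\sigma_n^2,\hat\theta_n)$ in $(0,\infty)^2$ for all large $n$, and $(\hat\sigma_n^2,\hat\theta_n)\to(\sigma_0^2,\theta_0)$. The model is locally asymptotically normal and*
$$\mathcal I_n^{1/2}\big(\log(\hat\sigma_n^2/\sigma_0^2),\ \hat\theta_n/\theta_0-1\big)\Rightarrow\mathrm N(0,I_2),$$
*where $\mathcal I_n$ is the Fisher information matrix in these coordinates.*

Secondly, we treat anisotropic kernels and compute the limit. Here some condition on the points is unavoidable, since points on a line reveal only one linear functional of $\Theta$.

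**Main Result II (Theorems 4.5 and 4.6 and Section 5).** *Let $\Theta$ range over a compact neighbourhood of $\Theta_0$ among the positive-definite matrices of a linear space, such as that of all diagonal or all symmetric matrices. Strong consistency, asymptotic normality and efficiency hold if the points are space-filling or are drawn independently from a bounded density. In the latter case, and for all designs if $d=1$,*
$$\sqrt n\,\Big(\hat\sigma_n^2/\sigma_0^2-1,\ (d!\,n)^{1/d}\big(\Theta_0^{-1/2}\hat\Theta_n\Theta_0^{-1/2}-I\big)\Big)$$
*has an explicit non-degenerate Gaussian limit that does not depend on the design. Its first component has variance $2(d+1)$.*

In Section 6 we deduce that prediction intervals computed with the estimated parameters have the correct asymptotic coverage.

The method comes from Karvonen [7], who described the samples of a process with covariance $\sum_j\phi_j(t)\phi_j(t')$ by means of the *scaled kernels* $\sum_j\alpha_j\phi_j(t)\phi_j(t')$. We use two of his observations. The first is that a series in the coefficients $\alpha_j$ decides whether a scaled kernel is compatible with the samples. On a finite set every candidate covariance is a scaled kernel of the true one, so the problem is to show that many of its coefficients are far from one. The second is that the informative scalings of the Gaussian kernel are the polynomial scalings of its weighted monomial basis. Restricted to a design, these are generated by triangular matrices, and triangularity gives estimates that do not depend on the geometry of the points.

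### 1.2. Notation and Terminology

A *design* is a set $T_n=\{x_1,\dots,x_n\}$ of $n$ distinct points. Designs need not be nested. We write $N=n^{1/d}$ and $\psi(x)=\min\{x,x^2\}$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$, and symmetric matrices are compared in the positive-semidefinite order.

The space of polynomials on $\mathbb R^d$ of degree at most $m$ is $\Pi_m$. We let $\mu_\Theta=\mathrm N(0,\Theta)$ and write $\|\cdot\|_\Theta$ for the norm of the complex space $L^2(\mu_\Theta)$. Positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or on the candidate parameter. From Section 4 onwards, $n$ is assumed sufficiently large.

### 1.3. Standing Assumptions

The mean is known to be zero, the model is correctly specified, and $\Theta$ lies in a linear space $\mathcal M\ni\Theta_0$ of symmetric matrices. After replacing $X(t)$ with $X(\Theta_0^{-1/2}t)/\sigma_0$, we may assume that $\sigma_0=1$, $\Theta_0=I$, and $T$ is the closed ball of radius $R\ge1$ about the origin. We write $K=K_I$ and use the parameter
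$$u=(a,\Delta)=(\log\sigma^2,\Theta-I)\in\mathcal U=\mathbb R\times\mathcal M,$$
whose true value is zero. The dimension of $\mathcal U$ is $\nu$.

## 2. Related Work

Fixed-domain likelihood theory is well developed for finitely smooth kernels; see [10, 19, 22, 23]. For a Matérn kernel, a change of length-scale alters the spectral density by a bounded factor. For the Gaussian kernel the ratio of the two densities is unbounded, and the arguments do not carry over.

Loh and Lam [12] proved strong consistency of sieve maximum likelihood estimators from exact observations on a regular lattice. The account in [14] also credits them with asymptotic normality of the length-scale estimator in that setting, and we make no claim of priority for lattices. In recent work, summarised in [14, 16], Loh constructed consistent estimators from exact observations at space-filling points. These are not likelihood estimators, and the rates established for them are logarithmic.

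The closest result is due to Qaqish, Banerjee and Li [16], who consider the isotropic kernel and *noisy* observations. They assume a compact parameter set, a noise variance bounded away from zero, and points that fill a cube at a polynomial rate. They prove asymptotic normality with the minimax rates $m^{-d/2}$ for the variance and $m^{-1-d/2}$ for the length-scale, where $m=\log n/\log\log n$. Their proof recovers a growing number of Taylor coefficients of the process, and we use a form of this idea in Sections 4.3 and 5. Theorem 4.6 has rates of the same shape, with $m$ of order $n^{1/d}$. An arbitrary design in dimension $d\ge2$ does not determine the Taylor coefficients, so Main Result I needs a different argument.

Another line of work takes the data from a fixed deterministic function. It includes results on the variance estimate [7, 21], on the length-scale estimate [14], and on ill-posedness and overconfidence [8, 9]. Our results concern the correctly specified model and do not weaken these warnings.

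## 3. Scaled Kernels on a Design

The results of this section apply to any design in a ball. Their constants depend only on $d$ and the radius of the ball.

### 3.1. A Finite-Sample Dichotomy

Let $(K(x_j,x_l))_{j,l}=LL^{\mathsf T}$ with $L$ lower triangular. If $\mathsf X=(X(x_j))_{j=1}^n$, then $\zeta=L^{-1}\mathsf X$ is standard normal. For a function $K'(t,t')$ define
$$[K']=L^{-1}\big(K'(x_j,x_l)\big)_{j,l}L^{-\mathsf T}.$$
Suppose that $G=[K']$ is positive-definite, and write $G=O\operatorname{diag}(\alpha_j)O^{\mathsf T}$ with $O$ orthogonal. The columns $\phi_j$ of $LO$, viewed as functions on $T_n$, satisfy $K=\sum_j\phi_j\otimes\phi_j$ and $K'=\sum_j\alpha_j\phi_j\otimes\phi_j$. Thus $K'$ is a scaled kernel on $T_n$. Its log-likelihood ratio against $K$ is
$$\Lambda(G)=-\tfrac12\zeta^{\mathsf T}(G^{-1}-I)\zeta-\tfrac12\log\det G.$$
The data-fit term $\zeta^{\mathsf T}G^{-1}\zeta$ has mean $\sum_j\alpha_j^{-1}$, the series in Karvonen's form [7, Theorem 4.3] of Driscoll's theorem [4]. Because the likelihood also penalises large coefficients, we need the symmetric series of Kakutani [6],
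$$D(G)=\frac12\sum_{j=1}^n\log\cosh\Big(\frac{\log\alpha_j}2\Big)\ \ge\ c\sum_{j=1}^n\psi(|\log\alpha_j|).\tag{3.1}$$

**Lemma 3.1.** *The probability that $\Lambda(G')\ge0$ for some $G'$ with $e^{-1/n}G\le G'\le e^{1/n}G$ is at most $e^{1-D(G)}$.*

*Proof.* Put $G''=e^{1/n}G$. Then $G'\le G''\le e^{2/n}G'$, so that $\Lambda(G'')\ge\Lambda(G')-1$. A Gaussian integral gives $\mathbb E\,e^{\Lambda(G'')/2}=e^{-D(G'')}$. Moreover, $D(G'')\ge D(G)-1/4$, since each term of $D$ is $\frac14$-Lipschitz in $\log\alpha_j$. Apply Markov's inequality. ∎

A wrong variance multiplies all coefficients by the same number. The next lemma shows that this cannot repair a scaling which is spread out.

**Lemma 3.2.** *Let $b\in\mathbb R$, $Y\ge0$ and $0\le\varepsilon\le(|b|+Y)/14$. Suppose that, for one choice of the sign, at least $m$ of the numbers $\pm(\log\alpha_j-b)$ are at least $Y-\varepsilon$ and at least $m$ are at most $Y/2+\varepsilon$. Then $D(G)\ge cm\,\psi(|b|+Y)$.*

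*Proof.* By symmetry we may take the plus sign. If $b\ge-3Y/4$, then $b+Y\ge(|b|+Y)/7$, and the first group has $\log\alpha_j\ge(|b|+Y)/14$. Otherwise $b+Y/2\le-(|b|+Y)/7$, and the second group has $\log\alpha_j\le-(|b|+Y)/14$. Now use (3.1). ∎

### 3.2. Polynomial Scalings and the Degree of a Design

We have $K=\sum_{\beta\in\mathbb N_0^d}\varphi_\beta\otimes\varphi_\beta$, where $\varphi_\beta(t)=t^\beta e^{-|t|^2/2}/\sqrt{\beta!}$. Shifting the index gives the polynomial scalings
$$(t_it_i')^kK(t,t')=\sum_\beta\beta_i(\beta_i-1)\cdots(\beta_i-k+1)\,\varphi_\beta(t)\varphi_\beta(t').\tag{3.2}$$
For $i=1,\dots,d$ define
$$A_i=L^{-1}\operatorname{diag}(x_{1,i},\dots,x_{n,i})L.$$
These matrices commute, are lower triangular, and have diagonal entries in $[-R,R]$. They satisfy $[t_iK']=A_i[K']$ and $[t_i'K']=[K']A_i^{\mathsf T}$. In particular, the kernel (3.2) corresponds to $A_i^k(A_i^k)^{\mathsf T}$, and the harmonic scaling $\alpha_\beta=|\beta|=\beta_1+\dots+\beta_d$ corresponds to $\sum_iA_iA_i^{\mathsf T}$.

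**Definition 3.3 (Degree).** The *degree* of the design is $\kappa=1+\|\sum_{i}A_iA_i^{\mathsf T}\|$.

Let $V$ be the complex span of the functions $\omega\mapsto e^{\mathrm i\omega\cdot x_j}$. For $v\in\mathbb C^n$ put $g_v(\omega)=\sum_j(L^{-\mathsf T}v)_je^{\mathrm i\omega\cdot x_j}$. As $\mu_\Theta$ is the spectral measure of $K_\Theta$,
$$v^*[K_\Theta]v=\|g_v\|_\Theta^2\quad\text{and}\quad v^*Wv=\int|\omega|^2|g_v|^2\,\mathrm d\mu_I,\tag{3.3}$$
where
$$W=\big[(d-|t-t'|^2)K\big]=dI-\sum_{i=1}^d\big(A_i^2-2A_iA_i^{\mathsf T}+(A_i^{\mathsf T})^2\big).\tag{3.4}$$
Let $w_1\ge\dots\ge w_n\ge0$ be the eigenvalues of $W$ and set $w_{n+1}=0$.

**Lemma 3.4.** *The following hold.*

1. *$\|A_i^k\|^2\ge(\|A_i\|^2-k)^k$ for every integer $0\le k\le\|A_i\|^2$.*
2. *$(A_i-A_i^{\mathsf T})^{\mathsf T}(A_i-A_i^{\mathsf T})\le W$ and $\|W\|\le5d\kappa$.*
3. *$\operatorname{tr}W\ge dn$. For large $n$, also $\operatorname{tr}W\ge cnN$ and $\kappa\ge cN$.*

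*Proof.* The vectors $v_\beta=L^{-1}(\varphi_\beta(x_j))_j$ satisfy $\sum_\beta v_\beta v_\beta^{\mathsf T}=I$.

(1) Take a real unit vector $v$ with $|A_i^{\mathsf T}v|=\|A_i\|$. The numbers $(v\cdot v_\beta)^2$ form a probability distribution. By (3.2), the mean of $\beta_i$ under it is $\|A_i\|^2$, and that of $\beta_i(\beta_i-1)\cdots(\beta_i-k+1)$ is $|(A_i^k)^{\mathsf T}v|^2$. The latter product is at least $(\beta_i-k)_+^k$, so the claim follows from Jensen's inequality.

(2) For real $v$ and $v'$ we have $\int\omega_i\,g_{v'}\bar g_v\,\mathrm d\mu_I=\mathrm i\,v'^{\mathsf T}(A_i-A_i^{\mathsf T})v$. The first claim follows from the Cauchy–Schwarz inequality and (3.3). The second follows from (3.4) and $\|A_i\|^2\le\kappa$.

(3) By (3.4),
$$\operatorname{tr}W=dn+2\sum_i\|A_i\|_{\mathrm F}^2-2\sum_j|x_j|^2\ge dn,$$
because the last sum is the contribution of the diagonals to the preceding one. Next, $\sum_i\|A_i\|_{\mathrm F}^2=\sum_\beta|\beta|\,|v_\beta|^2$, where $|v_\beta|\le1$ and $\sum_\beta|v_\beta|^2=n$. For small $c$ and large $n$, at most $n/2$ indices have $|\beta|<cN$. Hence $\sum_i\|A_i\|_{\mathrm F}^2\ge cnN/2$, which gives both remaining bounds. ∎

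The following proposition is the main estimate of the article. It says that $W$ has at least of the order of $\kappa$ eigenvalues whose size is $\kappa$ up to logarithmic factors. That the skew part of a triangular operator controls the whole operator is a classical principle [5].

**Proposition 3.5.** *For every $n\ge1$ and $0\le r\le n$,*
$$\kappa\le C\big(1+r+w_{r+1}\log^2(2n)\big).$$
*In particular, $\kappa\le Cn$ and $\|W\|\le Cn$.*

*Proof.* We use two known facts and recall their proofs.

First, the map $\mathsf P$ that keeps the strictly lower triangular part of a matrix satisfies $\|\mathsf PE\|\le\log_2(2n)\|E\|$ (see [11]). Indeed, repeated bisection writes $\mathsf PE$ as a sum of $\lceil\log_2n\rceil$ matrices, each made of submatrices of $E$ with disjoint rows and disjoint columns.

Secondly, a strictly triangular complex matrix $Q$ satisfies Carleman's inequality [3],
$$\|(I-Q)^{-1}\|^2\le\exp(1+\|Q\|_{\mathrm F}^2).\tag{3.5}$$
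Indeed, the singular values $s_1\ge\dots\ge s_n$ of $I-Q$ have product one and $\sum_js_j^2=n+\|Q\|_{\mathrm F}^2$, and so $s_n^{-2}=\prod_{j<n}s_j^2\le\exp\sum_{j<n}(s_j^2-1)$ gives (3.5).

Choose $A=A_i$ with $b=\|A\|^2\ge(\kappa-1)/d$. By Lemma 3.4(2) and the singular value decomposition, $A-A^{\mathsf T}=E+F$, where $\|E\|^2\le w_{r+1}$, $\operatorname{rank}F\le r$ and $\|F\|\le2\sqrt b$. Since $A$ is lower triangular, $A=A'+\mathsf PF$, where $A'=\operatorname{diag}(A)+\mathsf PE$ and
$$\|A'\|\le R+\log_2(2n)\sqrt{w_{r+1}},\qquad\|\mathsf PF\|_{\mathrm F}^2\le4rb.$$
If $\|A'\|\ge\sqrt b/8$, the claim follows.

Otherwise, let $z\in\mathbb C$ have modulus $\tau=\sqrt b/4$. Then $\|(z-A')^{-1}\|\le2/\tau$, and $Q=(z-A')^{-1}\mathsf PF$ is strictly triangular with $\|Q\|_{\mathrm F}^2\le256r$. As $z-A=(z-A')(I-Q)$, inequality (3.5) gives
$$\|(z-A)^{-1}\|\le2\tau^{-1}e^{1/2+128r}.$$
The eigenvalues of $A$ are those of $A'$ and lie inside the circle $|z|=\tau$. For $k=\lfloor b/2\rfloor$, Lemma 3.4(1) and Cauchy's integral formula therefore yield
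$$(b/2)^{k/2}\le\|A^k\|\le2\,(b/16)^{k/2}e^{1/2+128r}.$$
Thus $8^{k/2}\le2e^{1/2+128r}$, and $b\le C(1+r)$. The last assertions follow by taking $r=n$. ∎

### 3.3. Scalings Close to the Identity

For $u=(a,\Delta)$ put $G(u)=[e^aK_{I+\Delta}]$, and abbreviate $\Lambda(u)=\Lambda(G(u))$ and $D(u)=D(G(u))$. Define
$$S(u)=\big[\big(a-\tfrac12(t-t')^{\mathsf T}\Delta(t-t')\big)K\big],\qquad\|u\|_n^2=\tfrac12\|S(u)\|_{\mathrm F}^2,\qquad\rho(u)=|a|+2\kappa\sum_{i,k}|\Delta_{ik}|.$$
The matrix $S(u)$ is the derivative of $G$ at zero in the direction $u$. Hence $\|u\|_n^2=u^{\mathsf T}\mathcal I_nu$, where $\mathcal I_n$ is the Fisher information in a fixed basis of $\mathcal U$. The definitions of $G$, $S$, $\|\cdot\|_n$ and $\rho$ also make sense for complex $u$.

**Lemma 3.6.** *If $u$ is complex and $\rho(u)\le1$, then $\|S(u)\|\le\rho(u)$ and*
$$\|G(u)-I-S(u)\|_*\le\rho(u)\|S(u)\|_*,$$
*where $\|\cdot\|_*$ is either the operator or the Frobenius norm.*

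*Proof.* Multiplying $K'$ by $a-\frac12(t-t')^{\mathsf T}\Delta(t-t')$ takes $B=[K']$ to
$$\mathcal L_uB=aB-\tfrac12\sum_{i,k}\Delta_{ik}\big(A_iA_kB-2A_iBA_k^{\mathsf T}+BA_i^{\mathsf T}A_k^{\mathsf T}\big).$$
In both norms $\|\mathcal L_uB\|_*\le\rho(u)\|B\|_*$. The claims follow from $S(u)=\mathcal L_uI$ and $G(u)=I+\sum_{k\ge1}\mathcal L_u^{k-1}S(u)/k!$. ∎

## 4. Properties of the Maximum Likelihood Estimator

We first reduce the asymptotic theory to one lower bound on the series $D(u)$. We then verify this bound for isotropic and anisotropic kernels.

### 4.1. A Separation Condition

**Lemma 4.1.** *Let $\mathcal B$ be the closed unit ball of a norm on $\mathbb C^\nu$ and $F$ a random function that is holomorphic near $2\mathcal B$. Then $\mathbb E\sup_{\mathcal B}|F|\le4^\nu\sup_{2\mathcal B}\mathbb E|F|$.*

*Proof.* The ball $\mathcal B$ is invariant under multiplication by unimodular scalars, so $F(u)$ is the average of $F$ over $u+\mathcal B$. For $u\in\mathcal B$ this gives $|F(u)|\le\operatorname{vol}(\mathcal B)^{-1}\int_{2\mathcal B}|F|$. Take expectations. ∎

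In the next theorem, $\mathcal T$ is either a compact neighbourhood of $I$ in $\mathcal M$ consisting of positive-definite matrices, or $\{\theta I:0<\theta\le2\}$ with $\mathcal M=\mathbb RI$. The parameter set is $U=\{(a,\Theta-I):a\in\mathbb R,\ \Theta\in\mathcal T\}$.

**Theorem 4.2.** *Suppose that there is $\gamma>0$ such that, for all large $n$,*
$$D(u)\ge n^\gamma\big(1+|a|+\|\log\Theta\|\big)\quad\text{whenever }u\in U\text{ and }\rho(u)\ge n^{-\gamma}.\tag{4.1}$$
*Then the following hold.*

1. *Almost surely, for all large $n$ the likelihood attains its maximum over $U$, and every maximiser $\hat u_n$ has $\rho(\hat u_n)<n^{-\gamma}$. In particular, $\hat u_n\to0$.*
2. *$\rho(u)\le Cn^{-3\gamma/2}\|u\|_n$ for every $u\in\mathcal U$.*
3. *There are random $\xi_n\in\mathcal U$ such that $\mathcal I_n^{1/2}\xi_n\Rightarrow\mathrm N(0,I_\nu)$ and, in probability,*
$$\sup_{\rho(u)\le n^{-\gamma}}\frac{\big|\Lambda(u)-\langle\xi_n,u\rangle_n+\frac12\|u\|_n^2\big|}{1+\|u\|_n^2}\to0\quad\text{and}\quad\|\hat u_n-\xi_n\|_n\to0.\tag{4.2}$$
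*Consequently, $\mathcal I_n^{1/2}\hat u_n\Rightarrow\mathrm N(0,I_\nu)$ and $2\Lambda(\hat u_n)\Rightarrow\chi^2_\nu$.*

In view of (2), the first limit in (4.2) gives local asymptotic normality. The second says that $\hat u_n$ is efficient in the sense of Hájek and Le Cam [20, Chapter 8].

*Proof.* (1) Partition the space of pairs $(a,\log\Theta)$ into cubes of side $n^{-3}$. If $u,u'\in U$ belong to the same cube, then $\|\Theta^{-1/2}\Theta'\Theta^{-1/2}-I\|\le Cn^{-3}$, by compactness or because the matrices are scalar. The designs $\Theta^{1/2}T_n$ lie in a fixed ball and so have degree at most $Cn$. Lemma 3.6, applied to such a design, shows that the eigenvalues of $G(u)^{-1}G(u')$ are $1+O(n^{-2})$. Hence $e^{-1/n}G(u)\le G(u')\le e^{1/n}G(u)$.

From each cube that meets $U'=\{u\in U:\rho(u)\ge n^{-\gamma}\}$ choose one point of $U'$. At most $(kn)^C$ of these points have $k\le1+|a|+\|\log\Theta\|<k+1$. By Lemma 3.1 and (4.1),
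$$\mathbb P\big[\Lambda(u)\ge0\text{ for some }u\in U'\big]\le\sum_{k\ge1}(kn)^Ce^{1-kn^\gamma},$$
which is summable in $n$. Since $\Lambda(0)=0$ and $\{\rho\le n^{-\gamma}\}$ is a compact subset of $U$, the Borel–Cantelli lemma gives (1).

(2) If $\rho(u)=n^{-\gamma}$, then (4.1) and Lemma 3.6 give $n^\gamma\le D(u)\le C\|G(u)-I\|_{\mathrm F}^2\le C\|u\|_n^2$. The claim follows by homogeneity.

(3) Write $Z(B)=\zeta^{\mathsf T}B\zeta-\operatorname{tr}B$, so that $\mathbb E|Z(B)|^2=2\|B\|_{\mathrm F}^2$ for complex symmetric $B$. Define $\xi_n$ by $\langle\xi_n,u\rangle_n=\frac12Z(S(u))$. If $\|u\|_n=1$, this variable has variance one and is a linear combination of independent centred $\chi_1^2$ variables. By (2), its weights are bounded by $\rho(u)\le Cn^{-3\gamma/2}$. Lyapunov's theorem and the Cramér–Wold device give $\mathcal I_n^{1/2}\xi_n\Rightarrow\mathrm N(0,I_\nu)$.

Suppressing the argument $u$, put
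$$E=G^{-1}-I+S=G^{-1}(G-I)^2-(G-I-S).$$
By Lemma 3.6, $E$ is holomorphic and $\|E\|_{\mathrm F}\le C\rho(u)\|u\|_n$ for complex $u$ with $\rho(u)<1/4$. For real $u$ in this set,
$$\Lambda(u)=\tfrac12Z(S)-\tfrac12Z(E)-\tfrac12\sum_j\big(\alpha_j^{-1}-1+\log\alpha_j\big).$$
By the same lemma, the sum equals
$$\tfrac12\|G-I\|_{\mathrm F}^2\big(1+O(\rho(u))\big)=\|u\|_n^2\big(1+O(\rho(u))\big).$$
Lemma 4.1 for the balls $\mathcal B_k=\{\rho(u)\le n^{-\gamma},\ \|u\|_n\le2^k\}$ gives $\mathbb E\sup_{\mathcal B_k}|Z(E)|\le Cn^{-\gamma}2^k$. Therefore
$$\mathbb E\sup_{\rho(u)\le n^{-\gamma}}\frac{|Z(E)|}{1+\|u\|_n^2}\le\sum_{k\ge0}4^{1-k}\,Cn^{-\gamma}2^k\to0,$$
which proves the first limit in (4.2).

By (2), $\rho(\xi_n)\le n^{-\gamma}$ with probability tending to one. The inequality $\Lambda(\hat u_n)\ge\Lambda(\xi_n)$ then yields
$$\|\hat u_n-\xi_n\|_n^2\le o_{\mathbb P}(1)\big(1+\|\xi_n\|_n^2+\|\hat u_n-\xi_n\|_n^2\big),$$
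and the second limit follows. ∎

### 4.2. Isotropic Kernels and Arbitrary Designs

**Theorem 4.3.** *Let $\mathcal M=\mathbb RI$, let $(T_n)$ be any sequence of designs in $T$, and maximise the likelihood over all $(\sigma^2,\theta)\in(0,\infty)^2$. Then the conclusions of Theorem 4.2 hold for every $0<\gamma<1/(3d)$. In particular, for every $\varepsilon>0$,*
$$\hat\sigma_n^2-\sigma_0^2=O_{\mathbb P}(n^{-1/(2d)+\varepsilon})\quad\text{and}\quad\hat\theta_n-\theta_0=O_{\mathbb P}(n^{-3/(2d)+\varepsilon}).$$

*Proof.* Write $\theta=e^s$ and $\tilde G(s)=\theta^{d/2}[K_{\theta I}]$, so that $G(u)=e^b\tilde G(s)$ with $b=a-ds/2$. By (3.3),
$$v^*\tilde G(s)v=(2\pi)^{-d/2}\int|g_v(\omega)|^2e^{-|\omega|^2/(2\theta)}\,\mathrm d\omega.$$
Thus $\tilde G(s)$ increases with $s$, and $\tilde G(0)=I$. The logarithms of its eigenvalues all have the sign of $s$. Their absolute values $y_1(s)\ge\dots\ge y_n(s)$ do not decrease as $s$ moves away from zero.

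Differentiating the integral and substituting $\omega=\sqrt\theta\,\omega'$ shows that $\frac{\mathrm d}{\mathrm ds}\log v^*\tilde G(s)v$ is half of a Rayleigh quotient of $W(\sqrt\theta\,T_n)$, the matrix $W$ of the design $\sqrt\theta\,T_n$. In the same way,
$$\frac{\mathrm d}{\mathrm ds}\log\det\tilde G(s)=\tfrac12\operatorname{tr}W(\sqrt\theta\,T_n).\tag{4.3}$$
We first verify (4.1) for $\theta\le2$, in which case all these designs lie in a fixed ball.

*Step 1: Small coefficients.* The $g_v$ that involve only $x_1,\dots,x_m$ form an $m$-dimensional space. On this space the Rayleigh quotient above is that of an $m$-point design, so it is at most $Cm$ by Proposition 3.5. Integration in $s$ and the min-max principle give
$$y_{n-m+1}(s)\le C_1m|s|\qquad(1\le m\le n).\tag{4.4}$$

*Step 2: Large coefficients.* By (4.3) and Lemma 3.4(3),
$$\sum_jy_j(s)\ge2c_1nN|s|.\tag{4.5}$$
Each term is at most $C_1n|s|$ by (4.4). Hence at least $c_1N/C_1$ terms are at least $c_1N|s|$.

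We need a second bound, since $\kappa$ may be much larger than $N$. Proposition 3.5 with $r=\lfloor c\kappa\rfloor$ and small $c$ gives $w_{r+1}\ge c\kappa/\log^2n$. When $\kappa|s|$ is small, Lemma 3.6 and (3.4) give $\tilde G(s)=I+sW/2+O(\kappa^2s^2)$ in the operator norm. By Weyl's inequality,
$$y_{r+1}(s)\ge\tfrac12|s|w_{r+1}-C\kappa^2s^2\ge\frac{c\kappa|s|}{\log^2n}\quad\text{if }\kappa|s|\le\frac{c'}{\log^2n},$$
where $c'>0$ is small. By monotonicity, $y_{r+1}(s)\ge c\min\{\kappa|s|,1\}/\log^4n$ for all $s\le\log2$.

Since $\kappa\ge cN$, both bounds apply to $Y=y_{\lceil c_2N\rceil}(s)$ for a small $c_2>0$. Thus
$$Y\ge c\Big(N|s|+\frac{\min\{\kappa|s|,1\}}{\log^4n}\Big).\tag{4.6}$$

*Step 3: Separation.* Let $m=\lceil c_3N\rceil$ with $c_3\le c_2$ small. By (4.4) and (4.6), at least $m$ of the $y_j(s)$ are at most $Y/2$, while at least $m$ are at least $Y$. Moreover, $|b|+Y\ge|a|+Y/2$ for large $n$. Lemma 3.2 yields
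$$D(u)\ge cN\,\psi\Big(|a|+N|s|+\frac{\min\{\kappa|s|,1\}}{\log^4n}\Big).$$
We have $\rho(u)\le|a|+4d\kappa|s|$. If $\rho(u)\ge n^{-\gamma}$, the argument of $\psi$ is therefore at least $cn^{-\gamma}(1+|a|+|s|)/\log^4n$. Because $\psi(\delta x)\ge\delta^2x$ for $\delta\le1\le x$,
$$D(u)\ge\frac{c\,n^{1/d-2\gamma}}{\log^8n}\,(1+|a|+|s|).$$
This implies (4.1), since $3\gamma<1/d$.

*Step 4: The range $\theta>2$.* By (4.3) and $\operatorname{tr}W\ge dn$, which holds for every design, $\det[K_{\theta I}]$ is non-decreasing in $\theta$. Together with (4.5) at $s=\log2$, this gives $\log\det[K_{\theta I}]\ge cnN$ for all $\theta\ge2$.

Let $Q=\mathsf X^{\mathsf T}(K_{\theta I}(x_j,x_l))_{j,l}^{-1}\mathsf X$. The Cauchy–Schwarz inequality gives $Q\ge X(x_1)^2$ for every $\theta$. Almost surely, $X(x_1)^2\ge n^{-4}$ and $|\zeta|^2\le2n$ for all large $n$. Maximising over $a$, we obtain
$$2\Lambda(u)\le|\zeta|^2-n-n\log(Q/n)-cnN\le n+5n\log n-cn^{1+1/d}<0$$
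simultaneously for all $a\in\mathbb R$ and $\theta\ge2$. These parameters may thus be discarded, and Theorem 4.2 applies. The rates follow from its parts (2) and (3) and $\kappa\ge cN$. ∎

The two rates hold for all designs, and we do not claim that their exponents are sharp when $d\ge2$. The exact rate for a given design is that of its Fisher information.

### 4.3. Anisotropic Kernels and Regular Designs

Put $M_n=(d!\,n)^{1/d}$, which is asymptotically the degree $m$ at which $\dim\Pi_m=n$.

**Definition 4.4 (Regular and generic designs).** A sequence of designs *resolves degree* $m=m_n$ if, for every $\lambda>1$ and all large $n$, there is a linear map $\mathcal P\colon\Pi_m\to V$ such that
$$\|p-\mathcal Pp\|_{\lambda I}\le e^{-m}\|p\|_{I/\lambda}\quad\text{for all }p\in\Pi_m.$$
It is *regular* if $\kappa=n^{1/d+o(1)}$ and it resolves a degree $m=n^{1/d+o(1)}$. It is *generic* if $\kappa\le CN$ and it resolves degree $\lfloor(1-\eta)M_n\rfloor$ for every $\eta\in(0,1)$.

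Generic designs are regular. Section 5 gives examples of both kinds. If $I/\lambda\le\Theta\le\lambda I$, then $\mu_{I/\lambda}\le\lambda^d\mu_\Theta$ and $\mu_\Theta\le\lambda^d\mu_{\lambda I}$, so that
$$\|p-\mathcal Pp\|_\Theta\le\lambda^de^{-m}\|p\|_\Theta.\tag{4.7}$$
We shall also use the orthonormal Hermite polynomials $h_k$ for $\mathrm N(0,1)$, which satisfy
$$\omega^2h_k=\sqrt{(k+1)(k+2)}\,h_{k+2}+(2k+1)h_k+\sqrt{k(k-1)}\,h_{k-2}.\tag{4.8}$$

**Theorem 4.5.** *If the designs are regular and $\mathcal T$ is compact, the conclusions of Theorem 4.2 hold for every $0<\gamma<1/(3d)$.*

*Proof.* Fix $\lambda>1$ such that $I/\lambda\le\Theta\le\lambda I$ on $\mathcal T$. Given $u\in U$, choose orthonormal coordinates in which $\Theta=\operatorname{diag}(\theta_i)$ and $\delta=\|\Delta\|=|\theta_1-1|$. For $g\ne0$ put $Q(g)=\log(e^a\|g\|_\Theta^2/\|g\|_I^2)$. On $V$ this is the logarithm of the Rayleigh quotient of $G(u)$. Let
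$$f(\omega)=a+\log\frac{\mathrm d\mu_\Theta}{\mathrm d\mu_I}(\omega)=a+\frac12\sum_i\big((1-\theta_i^{-1})\omega_i^2-\log\theta_i\big).$$
Jensen's inequality, applied to $e^f$ and to $e^{-f}$, gives for every polynomial $p\neq0$
$$\frac{\int f|p|^2\,\mathrm d\mu_I}{\|p\|_I^2}\le Q(p)\le\frac{\int f|p|^2\,\mathrm d\mu_\Theta}{\|p\|_\Theta^2}.$$

Let $\mathcal K$ be a set of multiples of three in $[0,m]$, so that (4.8) produces no cross terms between its elements.

- On the span of $h_k(\omega_1)$, $k\in\mathcal K$, the lower bound equals $a+(\theta_1-1)\bar k/\theta_1+O(\delta)$.
- On the span of $h_k(\omega_1/\sqrt{\theta_1})$, $k\in\mathcal K$, the upper bound equals $a+(\theta_1-1)\bar k+O(\delta)$.

In both cases $\bar k$ is a convex combination of elements of $\mathcal K$. Let $\pm$ be the sign of $\theta_1-1$. Then $\pm(Q-a)\ge\delta(\lambda^{-1}\min\mathcal K-C)$ on one of the two spans, and $\pm(Q-a)\le\delta(\lambda\max\mathcal K+C)$ on the other.

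Put $Y=m\delta/(3\lambda)$. Taking for $\mathcal K$ the multiples of three in $[m/2,m]$ gives a subspace of $\Pi_m$ on which $\pm(Q-a)\ge Y$. Taking those in $[0,m/(7\lambda^2)]$ gives one on which $\pm(Q-a)\le Y/2$. Both have dimension at least $cm$. By (4.7), $\mathcal P$ maps them injectively into $V$ and changes $Q$ by at most $Ce^{-m}$.

Now let $\rho(u)\ge n^{-\gamma}$. Since $\kappa/m=n^{o(1)}$, we have $|a|+Y\ge n^{-\gamma-o(1)}(1+|a|)$, which is much larger than $e^{-m}$. The min-max principle and Lemma 3.2 give
$$D(u)\ge cm\,\psi(|a|+Y)\ge n^{1/d-2\gamma-o(1)}(1+|a|).$$
As $\|\log\Theta\|$ is bounded on $\mathcal T$, this implies (4.1). ∎

### 4.4. Rates and Limit Laws

Define a quadratic form on $\mathcal U$ by
$$\mathcal J(a,B)=\Big(a+\frac{\operatorname{tr}B}{d+1}\Big)^2+\frac{2\operatorname{tr}(B^2)-(\operatorname{tr}B)^2/(d+1)}{(d+1)(d+2)}.$$
It is positive-definite because $(\operatorname{tr}B)^2\le d\operatorname{tr}(B^2)$.

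**Theorem 4.6.** *Let the designs be regular, with $m$ as in Definition 4.4, and let $(\hat a_n,\hat\Delta_n)$ be the estimator of Theorem 4.3 or 4.5. Then*
$$\hat a_n=O_{\mathbb P}(m^{-d/2})\quad\text{and}\quad\hat\Delta_n=O_{\mathbb P}(m^{-1-d/2}).$$
*If the designs are generic, $\sqrt n\,(\hat a_n,M_n\hat\Delta_n)$ converges in distribution to the Gaussian law on $\mathcal U$ with density proportional to $\exp(-\mathcal J/4)$.*

*Proof.* The matrix $S(u)$ represents the form $\int q_u\,g\bar g'\,\mathrm d\mu_I$ in an orthonormal basis of $V$, where
$$q_u(\omega)=a+\tfrac12(\omega^{\mathsf T}\Delta\omega-\operatorname{tr}\Delta).$$
Let $F_m(u)$ be the squared Frobenius norm of the same form on $\Pi_m$. In coordinates in which $\Delta=\operatorname{diag}(\delta_i)$, the product Hermite basis and (4.8) give
$$F_m(u)=\sum_{|\beta|\le m}\bigg[\Big(a+\sum_i\delta_i\beta_i\Big)^2+\frac12\sum_i\delta_i^2\beta_i(\beta_i-1)\bigg].$$
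The points $z=\beta/m$ become uniformly distributed in the standard simplex. There $z_i$ has mean $1/(d+1)$, the product $z_iz_k$ has mean $1/((d+1)(d+2))$ for $i\ne k$, and $z_i^2$ has twice that mean. Hence
$$F_m(a,B/m)/\dim\Pi_m\to\mathcal J(a,B).\tag{4.9}$$
As these are quadratic forms, the convergence is uniform on bounded sets.

Take $\lambda=2$ in Definition 4.4 and suppose for a moment that $|a|+\|\Delta\|=1$. Then $|q_u|\mu_I\le C\mu_{2I}$, and (4.8) gives $\int|q_u||p|^2\mathrm d\mu_I\le Cm\|p\|_I^2$ on $\Pi_m$. Thus $\mathcal P$ changes both the form and the inner product of $\Pi_m$ by $O(\sqrt m\,e^{-m})$ in the operator norm, which is smaller than any power of $1/n$. For general $u$, the compression $S'$ of $S(u)$ to $\mathcal P\Pi_m$ therefore satisfies
$$\|S'\|_{\mathrm F}=F_m(u)^{1/2}+o(|a|+\|\Delta\|).$$
Since $\|S(u)\|\le\rho(u)$,
$$\|S'\|_{\mathrm F}^2\le2\|u\|_n^2\le\|S'\|_{\mathrm F}^2+2(n-\dim\Pi_m)\rho(u)^2.\tag{4.10}$$
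The lower bound and (4.9) give $\|u\|_n^2\ge cm^d(a^2+m^2\|\Delta\|^2)$. The rates follow because $\|\hat u_n\|_n=O_{\mathbb P}(1)$.

For generic designs, take $m=\lfloor(1-\eta)M_n\rfloor$ and $u=(a,B/M_n)$ with $(a,B)$ fixed. Then $\rho(u)$ is bounded and $\dim\Pi_m/n\to(1-\eta)^d$. Letting $n\to\infty$ and then $\eta\to0$ in (4.10) yields $\|u\|_n^2/n\to\mathcal J(a,B)/2$. The limit law now follows from $\mathcal I_n^{1/2}\hat u_n\Rightarrow\mathrm N(0,I_\nu)$. ∎

For the isotropic kernel $\mathcal J(a,bI)=a^2+\frac d{d+1}(2ab+b^2)$, so on generic designs
$$\sqrt n\begin{pmatrix}\hat\sigma_n^2/\sigma_0^2-1\\ M_n(\hat\theta_n/\theta_0-1)\end{pmatrix}\Rightarrow\mathrm N\left(0,\ 2(d+1)\begin{pmatrix}1&-1\\-1&1+1/d\end{pmatrix}\right).\tag{4.11}$$
The traceless part of $B$ decouples in $\mathcal J$. The limiting variance of the first component is thus $2(d+1)$ for every $\mathcal M$, compared with $2$ when $\Theta$ is known.

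## 5. Examples

This section verifies Definition 4.4 for three classes of designs. We use the following standard consequence of Bernstein's bound on the growth of polynomials and Cauchy's estimates. For a fixed ball or cube $\Omega$ and $\ell\ge1$, every $p(t)=\sum_\beta p_\beta t^\beta$ in $\Pi_\ell$ satisfies
$$\sum_\beta|p_\beta|\le C^\ell\sup_\Omega|p|.\tag{5.1}$$

**Lemma 5.1.** *Let $\ell=\ell_n\to\infty$ and $\eta>0$. Suppose either that $d=1$ and $\ell=n$, or that*
$$\sup_\Omega|p|\le C^\ell\max_{T_n}|p|\quad\text{for all real }p\in\Pi_\ell.\tag{5.2}$$
*Then the designs resolve every degree $m\le(1-\eta)\ell$.*

*Proof.* Fix $\lambda>1$ and let $\mathcal P$ be the orthogonal projection onto $V$ in $L^2(\mu_{\lambda I})$. For a unit vector $g\perp V$, the entire function
$$f(z)=\int e^{\mathrm i\omega\cdot z}\,\bar g(\omega)\,\mathrm d\mu_{\lambda I}(\omega)=\sum_\beta f_\beta z^\beta$$
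vanishes on $T_n$ and satisfies $|f(z)|\le e^{\lambda|z|^2}$. We claim that
$$|f_\beta|\le C^\ell\ell^{-\ell/2}\quad\text{for }|\beta|\le\ell.\tag{5.3}$$

In the first case, apply the maximum principle to $f(z)/\prod_j(z-x_j)$ on $|z|\le\sqrt n$. This gives $|f(z)|\le e^{\lambda n}\big((1+R)/(\sqrt n-R)\big)^n$ for $|z|\le1$, and (5.3) follows.

In the second case, Cauchy's estimates on the polydisc of radius $\sqrt\ell$ give $|f_\beta|\le e^{\lambda d\ell}\ell^{-|\beta|/2}$ for all $\beta$. The Taylor polynomial of degree $\ell$ therefore differs from $f$ by at most $C^\ell\ell^{-\ell/2}$ on $T$, and so it is bounded by this quantity on $T_n$. Applying (5.2) and (5.1) to its real and imaginary parts proves (5.3).

By duality, $\|\omega^\beta-\mathcal P\omega^\beta\|_{\lambda I}\le\beta!\,C^\ell\ell^{-\ell/2}$. The coefficient of $\omega^{k-2j}/\sqrt{(k-2j)!}$ in $h_k$ has square $\binom k{2j}\binom{2j}j4^{-j}\le2^k$. Expanding $p\in\Pi_m$ in products of the $h_k(\sqrt\lambda\,\omega_i)$ thus gives $\sum_\beta|p_\beta|\sqrt{\beta!}\le C^m\|p\|_{I/\lambda}$. Since $\beta!\le\ell^m$,
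$$\|p-\mathcal Pp\|_{\lambda I}\le C^\ell\ell^{-\eta\ell/2}\|p\|_{I/\lambda}\le e^{-m}\|p\|_{I/\lambda}.\qquad∎$$

**Lemma 5.2.** *Let $\ell\ge1$. If there are $p_1,\dots,p_n\in\Pi_\ell$ such that $p_j(x_l)=\delta_{jl}$ and $\sup_T|p_j|\le n^{C\ell}$, then $\kappa\le C'\ell$.*

*Proof.* Choose $i$ to maximise $b=\|A_i\|^2$, so that $cN\le b\le Cn$, and let $k=\lfloor b/2\rfloor$. Since $L$ diagonalises $A_1,\dots,A_d$ simultaneously,
$$A_i^k=\sum_jx_{j,i}^k\,p_j(A_1,\dots,A_d).$$
Lemma 3.4(1) and (5.1) give $(b/2)^{k/2}\le\|A_i^k\|\le R^kn^{C\ell}$. Because $\log(b/(2R^2))\ge c\log n$, we conclude that $k\le C\ell$. ∎

### 5.1. Designs on the Line

**Proposition 5.3.** *If $d=1$, every sequence of designs is generic.*

*Proof.* Here $M_n=n$, and the claim follows from Lemma 5.1 and Proposition 3.5. ∎

By (4.11), for any points in a bounded interval,
$$\sqrt n\,(\hat\sigma_n^2/\sigma_0^2-1)\Rightarrow\mathrm N(0,4)\quad\text{and}\quad n^{3/2}(\hat\theta_n/\theta_0-1)\Rightarrow\mathrm N(0,8).$$

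### 5.2. Random Designs

Let the points be drawn independently of each other and of $X$ from a bounded density on $T$. The density need not be bounded away from zero. Our theorems are applied conditionally on the points.

**Proposition 5.4.** *Such designs are almost surely generic.*

*Proof.* The inequality of Brudnyi and Ganzburg [1] states that
$$\sup_T|p|\le\Big(\frac{4d\operatorname{vol}T}{\operatorname{vol}E}\Big)^\ell\sup_E|p|$$
for real $p\in\Pi_\ell$ and measurable $E\subset T$. For a fixed $p\ne0$ it implies that
$$\mathbb P\big[|p(x_1)|\le\varepsilon^\ell\sup\nolimits_T|p|\big]\le C\varepsilon.\tag{5.4}$$

First take $\ell=\lceil M_n\rceil$, so that $\dim\Pi_\ell\ge n$. For each $j$, choose a non-zero real polynomial in $\Pi_\ell$ that vanishes at the other $n-1$ points and is a measurable function of them. Apply (5.4) with $\varepsilon=n^{-3}$ and divide the polynomial by its value at $x_j$. The hypothesis of Lemma 5.2 then holds outside an event of probability $Cn^{-2}$. Hence almost surely $\kappa\le CN$ for large $n$.

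Next take $\ell=\lfloor(1-\eta/2)M_n\rfloor$, so that $k=\dim\Pi_\ell\le(1-\eta/3)n$. We prove (5.2) by counting active constraints, as in scenario optimisation [2]. Almost surely, any $k$ of the points are unisolvent for $\Pi_\ell$. The real $p\in\Pi_\ell$ with $\max_{T_n}|p|\le1$ then form a bounded polytope, on which $\sup_T|p|$ is maximised at a vertex.

Each vertex interpolates signs $\pm1$ at $k$ of the points, and there are at most $4^n$ choices of indices and signs. For a given choice, the interpolant is independent of the other $n-k$ points. If its supremum exceeds $\Gamma^\ell$, then by (5.4) it belongs to the polytope with conditional probability at most $(C/\Gamma)^{n-k}$. For a large constant $\Gamma$ we have $4^n(C/\Gamma)^{\eta n/3}\le2^{-n}$. Thus (5.2) holds almost surely for large $n$, with $\Omega=T$. By Lemma 5.1, degree $\lfloor(1-\eta)M_n\rfloor$ is resolved. Finally, let $\eta\to0$ along a sequence. ∎

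### 5.3. Space-Filling Designs

We call the designs *space-filling* if

1. every point of some fixed cube $\Omega\subset T$ is within distance $\varepsilon_n=n^{-1/d+o(1)}$ of $T_n$;
2. every ball of radius $n^{-1/d}$ contains at most $k_n=n^{o(1)}$ points of $T_n$; and
3. distinct points of $T_n$ are at distance at least $n^{-C}$.

Quasi-uniform designs satisfy these conditions with $\varepsilon_n=Cn^{-1/d}$ and bounded $k_n$.

**Proposition 5.5.** *Space-filling designs are regular and resolve a degree of order $1/\varepsilon_n$.*

*Proof.* Madych and Nelson [13, Lemma 1] proved that there is a constant $C_d$ with the following property. If a cube is divided into $q^d$ equal subcubes, $q\ge C_d(\ell+1)$, and one point is chosen from each subcube, then the supremum over the cube of any $p\in\Pi_\ell$ is at most $e^{2dC_d(\ell+1)}$ times its maximum modulus at these points. Hence (5.2) holds with $\ell=\lfloor c/\varepsilon_n\rfloor$, and degree $\lfloor\ell/2\rfloor$ is resolved.

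To bound $\kappa$, let $r=n^{-1/d}$, let $\chi_k$ be the Chebyshev polynomial of degree $k$, and set
$$\tilde p_j(t)=\frac{\chi_k\big(1+(r^2-|t-x_j|^2)/(2R^2)\big)}{\chi_k\big(1+r^2/(2R^2)\big)}\prod_{l\,:\,0<|x_l-x_j|<r}\frac{|t-x_l|^2}{|x_j-x_l|^2}.$$
On $T$ the product is at most $n^{Ck_n}$. The first factor has modulus at most one on $T$, and at most $2e^{-ckr}$ where $|t-x_j|\ge r$. For $k=\lceil C'k_nr^{-1}\log n\rceil$ with $C'$ large, we get $\tilde p_j(x_j)=1$ and $|\tilde p_j(x_l)|\le1/(2n)$ for $l\ne j$.

The matrix $(\tilde p_j(x_l))$ therefore has an inverse whose absolute row sums are at most two. Applying this inverse to the $\tilde p_j$ gives polynomials as in Lemma 5.2, of degree at most $2k+2k_n=n^{1/d+o(1)}$. Together with $\kappa\ge cN$, this proves regularity. ∎

For quasi-uniform designs, Theorem 4.6 thus gives the rates $n^{-1/2}$ for $\sigma^2$ and $n^{-1/2-1/d}$ for $\Theta$.

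## 6. Application to Prediction

In practice the estimated parameters are substituted into the formulae for the conditional mean and variance. Whether this affects the predictions asymptotically is a classical question [15]. For $t\in T\setminus T_n$, let $\bar X_u(t)$ and $s_u(t)^2$ be the conditional mean and variance of $X(t)$ given the data, computed under the parameter $u$.

**Corollary 6.1.** *In the setting of Theorem 4.3 or 4.5, almost surely $s_{\hat u_n}(t)/s_0(t)\to1$ uniformly over $t\in T\setminus T_n$. For any deterministic $t_n\in T\setminus T_n$,*
$$\frac{\bar X_{\hat u_n}(t_n)-\bar X_0(t_n)}{s_0(t_n)}\to0\ \text{ in probability}\quad\text{and}\quad\frac{X(t_n)-\bar X_{\hat u_n}(t_n)}{s_{\hat u_n}(t_n)}\Rightarrow\mathrm N(0,1).$$

*Proof.* Append $t$ to $T_n$ as the last point, and mark the quantities of the enlarged design with a plus sign. Since $L^+$ is lower triangular, $W$ and $G(u)$ are the leading blocks of $W^+$ and $G^+(u)$. Interlacing gives $w_2^+\le w_1\le5d\kappa$, so Proposition 3.5 with $r=1$ yields $\kappa^+\le C\kappa\log^2n$. By Lemma 3.6, for complex $u$ with $\rho(u)\le3n^{-\gamma}$,
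$$G^+(u)=\begin{pmatrix}G&g\\g^{\mathsf T}&g_0\end{pmatrix}=I+O(n^{-\gamma}\log^2n)$$
in the operator norm, uniformly in $t$. For real $u$, Gaussian conditioning gives
$$\frac{s_u(t)^2}{s_0(t)^2}=g_0-g^{\mathsf T}G^{-1}g\quad\text{and}\quad\frac{\bar X_u(t)-\bar X_0(t)}{s_0(t)}=g^{\mathsf T}G^{-1}\zeta.$$
The first claim follows from Theorem 4.2(1). The function $g^{\mathsf T}G^{-1}\zeta$ is holomorphic in $u$, and its expected modulus is $O(n^{-\gamma}\log^2n)$. By Lemma 4.1, its supremum over $\rho(u)\le n^{-\gamma}$ tends to zero in probability, which proves the second claim. The third follows because $(X(t_n)-\bar X_0(t_n))/s_0(t_n)$ is standard normal. ∎
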